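\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\ddefine#1{{\bf #1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Zz{{\mathbb Z}}
\def\Rr{{\mathbb R}}
\def\Hh{{\mathbb H}}
\def\aA{{\mathcal A}}
\def\im{\operatorname{Im}}

\title{A short construction of strongly aperiodic subshifts\\ on surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cohen and
Goodman-Strauss that hyperbolic surface groups carry strongly aperiodic
subshifts of finite type. The proof applies to every bounded degree graph
quasi-isometric to the hyperbolic plane, and so also to their $\{p,q\}$-graphs
and orbit graphs.
\end{abstract}

\section{Introduction}

Label the elements of a group $G$ from a finite alphabet, subject to finitely
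many local rules. The labelings that obey the rules form a ``subshift of finite
type'' (SFT). It is ``strongly aperiodic'' if it is nonempty and none of its
labelings is preserved by a nontrivial element of $G$.

The first example, on $\Zz^2$, is Berger's \cite{berger}. Kari \cite{kari} later
gave an arithmetic one, which has been adapted to tilings of $\Hh^2$
\cite{gs,kari_H}. Cohen and Goodman-Strauss \cite{cgs} reached surface groups by
finding the Cayley graph inside an orbit graph of a substitution, overlaying a
second substitution of incommensurate growth rate, and recognizing the result by
local rules. With Rieck they went on to all one-ended hyperbolic groups
\cite{cgr}. The most direct route we know of is that of Barbieri and Bitar
\cite[Theorem 5.17]{bb}. They take an aperiodic tile set in $\Hh^2$ as given, and
move it to any cocompact Fuchsian group by a general theorem on quasi-isometries
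of finitely presented structures, which extends one of Cohen \cite{cohen}. Each
of these three proofs has to show that \emph{every} labeling obeying the rules
encodes a global geometric object: an orbit graph, a horofunction, or a
quasi-isometry.

Here we do without that step. Each vertex carries two pointers, ``right'' and
``parent'', and four bounded labels, subject to a few identities. On any set that
is connected by its pointers, these identities force every symmetry to fix a
point (Lemma~\ref{Lem:Main}). The set need not be planar or simply connected, and
the pointers need not be injective. Connectedness takes just one more local rule:
neighboring vertices must be joined by a short chain of pointers. Hyperbolic
geometry is then needed only to exhibit a single valid labeling. We obtain a
strongly aperiodic SFT on every bounded degree graph quasi-isometric to $\Hh^2$
(Theorem~\ref{Thm:Main}), in particular on the surface groups, $\{p,q\}$-graphs
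and orbit graphs of \cite{cgs} (Corollary~\ref{Cor:Main}). We neither use nor
reprove the overlay lemma of \cite{cgs}, and we quote no aperiodic tile set or
transfer theorem.

The arithmetic of digits, carries and row averages is Kari's \cite{kari}, and its
use on horocyclic rows follows \cite{gs,kari_H}. Simulating one space inside
another by pointers is the method of Ballier and Stein \cite{bs} and Jeandel
\cite{jeandel}. Jeandel already allows the simulated space to degenerate, and
obtains SFTs without finite orbits. What we add is the connectedness rule,
together with a form of Kari's argument that holds on every connected solution of
the identities.

\section{Preliminary definitions}

Graphs are simple and undirected, and a connected graph is regarded as a metric
space on its vertices. We take $\Hh^2$ to be the upper half-plane. Recall that
$d(z,z')\geq|\log(\im z/\im z')|$, and that $2\sinh(d(z,z')/2)=|z-z'|/\im z$ when
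$\im z=\im z'$.

\paragraph{Quasi-isometries.}
A map $f$ between metric spaces is a \ddefine{quasi-isometry} with constant
$C\geq1$ if
$$C^{-1}d(x,y)-C\;\leq\; d(fx,fy)\;\leq\; C\,d(x,y)+C$$
for all $x,y$, and every point of the target is within $C$ of the image.
Quasi-isometries may be composed and coarsely inverted, with constants depending
only on the given ones. We will use the \v{S}varc--Milnor lemma
\cite[Proposition I.8.19]{bh}: a group acting properly and cocompactly by
isometries on a proper geodesic space is finitely generated, and its Cayley
graphs for finite generating sets are quasi-isometric to that space.

\paragraph{Orbit graphs.}
A \ddefine{substitution} $\sigma$ assigns to each letter $\alpha$ of a finite
alphabet a word $\sigma(\alpha)$ in that alphabet. It is \ddefine{primitive} if,
for some $n$, every $\sigma^n(\alpha)$ contains every letter, and is then
\ddefine{expansive} if some $\sigma(\alpha)$ has at least two letters. For such
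$\sigma$ the Perron--Frobenius theorem provides $\lambda>1$ and weights
$\nu(\alpha)>0$ such that the letters of $\sigma(\alpha)$ have total weight
$\lambda\nu(\alpha)$.

An \ddefine{orbit} of $\sigma$ consists of bi-infinite words $w^i$ and
nondecreasing surjections $P_i:\Zz\to\Zz$, for $i\in\Zz$, such that the letters
of $w^{i+1}$ in the positions $P_i^{-1}(j)$ spell $\sigma(w^i_j)$. Its
\ddefine{orbit graph} has vertex set $\Zz^2$, with an edge from $(i,j)$ to
$(i,j+1)$ and an edge from $(i+1,j)$ to its \ddefine{parent} $(i,P_i(j))$. The
degree of $(i,j)$ is $3$ plus the length of $\sigma(w^i_j)$.

\paragraph{Orbit tilings.}
The following picture is due to Sadun (see \cite{cgs}). Give $(i,j)$ a closed
interval $I(i,j)\subset\Rr$ of length $\lambda^{-i}\nu(w^i_j)$, so that for each
$i$ these intervals lie end to end in order, and each interval is the union of
those of its children. To do so, lay out the intervals with $i=0$, then subdivide
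for $i>0$ and merge for $i<0$. The rectangles
$T(i,j)=I(i,j)\times[\lambda^{-i-1},\lambda^{-i}]$ tile $\Hh^2$. Let $z(i,j)$ be
the upper left corner of $T(i,j)$.

\begin{lem}\label{Lem:QI}
For an orbit of a primitive expansive substitution, $z$ is a quasi-isometry from
the orbit graph to $\Hh^2$, with constant depending only on $\sigma$ and $\nu$.
\end{lem}

\begin{proof}
Tiles with the same letter differ by an isometry
$\zeta\mapsto\lambda^k\zeta+t$. So all tiles have diameter at most some $D$, and
by comparing areas, a geodesic segment of length at most $1$ meets at most some
$N$ tiles. Every point is within $D$ of the image of $z$. Adjacent vertices have
touching tiles, so $d(z(u),z(v))\leq2D\,d(u,v)$. Conversely, touching tiles belong
to vertices at distance at most $2$. A geodesic of length $\ell$ from $z(u)$ to
$z(v)$ meets at most $N(\ell+1)$ tiles, among which is a chain of touching tiles
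from $T(u)$ to $T(v)$. Hence $d(u,v)\leq2N(\ell+1)$.
\end{proof}

For surface groups we need only one case. Given an integer $B\geq2$, let
$\Lambda_B$ be the orbit graph of ${\tt 0}\mapsto{\tt 0}^B$ with
$P_i(j)=\lfloor j/B\rfloor$. Here $\lambda=B$, and choosing $\nu({\tt 0})=B$ we may
take
$$z(i,j)=B^{-i}\bigl(Bj+\sqrt{-1}\,\bigr).$$
By the two distance formulas above, \emph{these points are pairwise at least
$\log B$ apart}.

\section{Main Technical Lemma}

Fix an even integer $B\geq2$ and put $Q=B+1$. A \ddefine{scaffold} on a nonempty
set $V$ consists of two maps $R,P:V\to V$, called \ddefine{right} and
\ddefine{parent}, and four labels at each $v\in V$,
$$\begin{array}{ll}
\textrm{a place } e(v)\in\Zz/B\Zz, & \textrm{a multiplier } m(v)\in\{1,Q\},\\[2pt]
\textrm{a digit } a(v)\in\{1,\ldots,Q\}, & \textrm{a carry } c(v)\in\{0,\ldots,BQ-1\},
\end{array}$$
such that for every $v$:
\begin{itemize}
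\item[(S1)] $e(Rv)=e(v)+1$ and $m(Rv)=m(v)$;
\item[(S2)] $PRv=RPv$ if $e(Rv)=0$, and $PRv=Pv$ otherwise;
\item[(S3)] $a(v)+a(Rv)+\cdots+a(R^{B-1}v)=m(v)\,a(Pv)+c(R^Bv)-c(v)$.
\end{itemize}
Exactly one of $Rv,\ldots,R^Bv$ has place $0$, so (S1) and (S2) give
\begin{equation}\label{Eq:BS}
PR^B=RP.
\end{equation}
The \ddefine{graph} of a scaffold joins each $v$ to $Rv$ and to $Pv$, ignoring
loops. A \ddefine{symmetry} of a scaffold is a bijection of $V$ that commutes with
$R$ and $P$ and preserves the four labels.

\begin{lem}[Main Technical Lemma]\label{Lem:Main}
For every even $B\geq 2$:
\begin{enumerate}
\item Every symmetry of a scaffold with connected graph has a fixed point.
\item There is a scaffold on $\Zz^2$ whose graph is $\Lambda_B$.
\end{enumerate}
\end{lem}

\begin{proof}
Think of $R$ as moving along a row and of $P$ as moving up one row. Each step up
multiplies the average digit of a row by $B$ and divides it by an odd number, so
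a symmetry cannot move a row upward or downward. Nor can it slide a row along
itself, since the length of the slide would be divided by $B$ at each step up.

\paragraph{Defining rows.}
Write $u\sim v$ if $R^iu=R^jv$ for some $i,j\geq0$. This is an equivalence
relation, and we call its classes \ddefine{rows}. By (S2) we have $PRv\sim Pv$,
so $u\sim v$ implies $Pu\sim Pv$. It follows that
$$\textrm{``}P^ku\sim P^lv\textrm{ for some }k,l\geq0\textrm{''}$$
is an equivalence relation too. It relates each $v$ to $Rv$ and to $Pv$, so if the
graph is connected it relates any two points.

Now let $g$ be a symmetry of a scaffold with connected graph. For any point $u$
there are $k,l\geq 0$ with $P^ku\sim P^lgu=gP^lu$. We may replace $g$ by $g^{-1}$,
which has the same fixed points, and so assume $k\geq l$. With $v=P^lu$ and
$h=k-l$ we have
$$gv\sim P^hv.$$

\paragraph{(1) A symmetry cannot change the row.}
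For $u\in V$ let
$$x(u)=\limsup_{N\to\infty}\frac1N\sum_{j=0}^{N-1}a(R^ju)\;\in\;[1,Q].$$
Clearly $x(gu)=x(u)$. As the digits are bounded, $x$ is constant on rows, and the
$\limsup$ is unchanged if $N$ runs only over multiples of $B$. Add up (S3) at the
points $u,R^Bu,\ldots,R^{(N-1)B}u$. Using (S1) and (\ref{Eq:BS}) we get
$$\sum_{j=0}^{NB-1}a(R^ju)=m(u)\sum_{j=0}^{N-1}a(R^jPu)+c(R^{NB}u)-c(u),$$
and dividing by $N$ gives $B\,x(u)=m(u)\,x(Pu)$. Therefore
$$B^h\,x(v)=m(v)\,m(Pv)\cdots m(P^{h-1}v)\;x(P^hv).$$
But $x(P^hv)=x(gv)=x(v)\neq0$, so $B^h$ is a product of odd numbers. Hence $h=0$
and $gv\sim v$.

\paragraph{(1) A symmetry cannot slide the row.}
We now have $gR^iv=R^jv$ for some $i,j\geq0$. Replacing $g$ by $g^{-1}$ again if
necessary, we may assume $j\geq i$. So there are $w\in V$ and $n\geq0$ with
$gw=R^nw$, and we choose such a pair with $n$ least. Since
$e(w)=e(gw)=e(w)+n$, the integer $n$ is a multiple of $B$. By (\ref{Eq:BS}),
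$$g(Pw)=PR^nw=R^{n/B}(Pw).$$
Minimality forces $n=0$, so $g$ fixes $w$.

\paragraph{(2) Constructing a scaffold.}
For $i\in\Zz$ let $t_i$ be the least number of the form $Q^k$, $k\in\Zz$, that is
at least $B^i$. Put $y_i=t_i/B^i$ and $m_i=t_i/t_{i-1}$. Then $1\leq y_i<Q$ and
$By_i=m_iy_{i-1}$, and $m_i\in\{1,Q\}$ because $1<B<Q$. For $v=(i,j)\in\Zz^2$ put
$F(v)=\lfloor jy_i\rfloor$ and define
$$\begin{array}{lll}
Rv=(i,j+1), & e(v)=j \bmod B, & a(v)=F(Rv)-F(v),\\[3pt]
Pv=(i-1,\lfloor j/B\rfloor), & m(v)=m_i, & c(v)=F(v)-m(v)F(Pv).
\end{array}$$
The graph is $\Lambda_B$, and (S1) and (S2) are immediate. By (\ref{Eq:BS}), both
sides of (S3) equal $F(R^Bv)-F(v)$.

It remains to check the ranges. The digit $a(v)$ is $\lfloor y_i\rfloor$ or
$\lceil y_i\rceil$, so $1\leq a(v)\leq Q$. Write $j=Bk+s$ with $0\leq s<B$. Then
$jy_i=m_iky_{i-1}+sy_i$, so that
$$c(v)=\bigl\lfloor\, m_i\,(ky_{i-1}-\lfloor ky_{i-1}\rfloor)+sy_i\,\bigr\rfloor$$
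is nonnegative and less than $Q+(B-1)Q=BQ$.
\end{proof}

\section{Strongly aperiodic subshifts of finite type on surface groups}

We now copy the scaffold of Lemma~\ref{Lem:Main} into a given graph, and take as
our subshift all labelings that describe a scaffold with the same local bounds.
We will not need to know what the other scaffolds look like.

\subsection{Graphs, periods, and subshifts of finite type}

Let $\Gamma$ be a connected graph of bounded degree with vertex set $V$, and let
$\aA$ be a finite alphabet. A set $X\subset\aA^V$ of labelings is a
\ddefine{subshift of finite type} if, for some radius $\rho$, it consists of those
labelings all of whose $\rho$-balls belong to a given list. Balls are compared as
labeled graphs with a marked center. A \ddefine{period} of $\omega\in X$ is an
automorphism $g$ of $\Gamma$ with $\omega\circ g=\omega$. We call $X$
\ddefine{strongly aperiodic} if it is nonempty and its labelings have no period
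but the identity.

In \cite{cgs} an allowed pattern need only appear as a subgraph. This makes no
difference when degrees are prescribed, as in a regular graph, or in an orbit
graph whose patterns record the letters. Indeed, an embedded copy of a
$(\rho+1)$-ball in which the interior vertices keep their degrees contains the
whole $\rho$-ball about its center.

\paragraph{Cayley graphs.}
Suppose $\Gamma$ is an unlabeled Cayley graph of a finitely generated group $G$.
The labeled $\rho$-ball about $g$ can be read from the function
$h\mapsto\omega(gh)$ on a fixed finite set, so an SFT on $\Gamma$ is an SFT on $G$.
Since $G$ acts freely on the vertices by automorphisms of $\Gamma$, strong
aperiodicity on $\Gamma$ implies strong aperiodicity on $G$.

\subsection{A strongly aperiodic subshift of finite type}

\begin{thm}\label{Thm:Main}
Every connected graph $\Gamma$ of bounded degree that is quasi-isometric to
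$\Hh^2$ carries a strongly aperiodic subshift of finite type. Its rules depend
only on the degree bound and the quasi-isometry constant.
\end{thm}

\begin{proof}
Let $f:\Hh^2\to V$ be a quasi-isometry with constant $C$, and fix an even $B$ with
$\log B>C^2$. Points at least $\log B$ apart have distinct images under $f$. So by
Lemma~\ref{Lem:QI} and the remark after it, $f\circ z:\Lambda_B\to\Gamma$ is an
\emph{injective} quasi-isometry. We use it to regard $\Zz^2$ as a subset of $V$.

\paragraph{Placing a scaffold on $\Gamma$.}
Let $\pi:V\to\Zz^2$ send each vertex to a nearest point of $\Zz^2$. It moves
vertices a bounded distance and is the identity on $\Zz^2$. Extend the scaffold of
Lemma~\ref{Lem:Main}(2) to $V$ by composing each of $R,P,e,m,a,c$ with $\pi$. Since
$R$ and $P$ take values in $\Zz^2$, the identities (S1)--(S3) at $v$ are just those
at $\pi v$. We thus have a scaffold on $V$, and for some integer $L\geq1$:
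\begin{itemize}
\item[(L1)] $Rv$ and $Pv$ are within distance $L$ of $v$ in $\Gamma$;
\item[(L2)] any two neighbors in $\Gamma$ are joined by a path of at most $L$ edges
in the graph of the scaffold.
\end{itemize}
For (L1), note that $R\pi v$ and $P\pi v$ are neighbors of $\pi v$ in $\Lambda_B$,
and so are a bounded distance from $\pi v$ in $\Gamma$. For (L2), if $u$ and $v$
are neighbors then $\pi u$ and $\pi v$ are a bounded distance apart in $\Gamma$,
and so also in $\Lambda_B$. Moreover $u$ is joined to $\pi u$ through
$Ru=R\pi u$, and likewise $v$ to $\pi v$. All these bounds depend only on $C$ and
$B$.

\paragraph{Defining $X$.}
We record the pointers by means of colors. Let $K$ bound the number of vertices in
a ball of radius $2L$. A label is a tuple $(\kappa,\kappa_R,\kappa_P,e,m,a,c)$, in
which the first three entries lie in $\{1,\ldots,K\}$ and the last four have the
ranges given in the definition of a scaffold. We call $\kappa(v)$ the color of
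$v$. Let $X$ be the set of labelings such that:
\begin{enumerate}
\item Distinct vertices at distance at most $2L$ have distinct colors.
\item Within distance $L$ of each vertex $v$ there are vertices of colors
$\kappa_R(v)$ and $\kappa_P(v)$. They are unique by rule 1, and we name them $Rv$
and $Pv$.
\item The resulting $R,P,e,m,a,c$ satisfy (S1)--(S3) and (L2).
\end{enumerate}
Each rule can be checked at a vertex $v$ within the ball of radius $(B+L)L$ about
$v$, so $X$ is a subshift of finite type.

To see that $X$ is nonempty, color the vertices one at a time so as to satisfy
rule 1, which is possible as at most $K-1$ colors are excluded at each step. Take
$e,m,a,c$ from the scaffold placed above, and put $\kappa_R(v)=\kappa(Rv)$ and
$\kappa_P(v)=\kappa(Pv)$. By (L1) and (L2), this labeling lies in $X$.

\paragraph{No labeling in $X$ has a nontrivial period.}
Let $g$ be a period of $\omega\in X$. The labeling $\omega$ defines a scaffold on
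$V$, whose graph is connected by (L2) and the connectedness of $\Gamma$. As $g$
preserves distances and labels, it commutes with $R$ and $P$ and is a symmetry of
this scaffold. By Lemma~\ref{Lem:Main}(1), it fixes a vertex. The neighbors of any
vertex have distinct colors, so whenever $g$ fixes a vertex it fixes all its
neighbors. Hence $g$ is the identity.
\end{proof}

\begin{cor}\label{Cor:Main}
There is a strongly aperiodic subshift of finite type on each of the following:
\begin{enumerate}
\item the fundamental group of any closed hyperbolic surface, and more generally
any group acting properly and cocompactly by isometries on $\Hh^2$;
\item the $\{p,q\}$-graph, that is, the $1$-skeleton of the regular tiling by
$p$-gons meeting $q$ at a vertex, whenever $1/p+1/q<1/2$, and in particular for
all $p,q\geq5$;
\item any orbit graph of a primitive expansive substitution, with rules that
depend only on the substitution.
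\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{Thm:Main} it is enough to see that the graphs concerned, which are
connected and of bounded degree, are quasi-isometric to $\Hh^2$. For a Cayley
graph of a group as in (1), this is the \v{S}varc--Milnor lemma. The same lemma
gives (2), since the symmetry group of the tiling acts properly and cocompactly
both on $\Hh^2$ and on the $1$-skeleton. Lemma~\ref{Lem:QI} gives (3), with a
constant that does not depend on the orbit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} A.~Ballier and M.~Stein, The domino problem on groups of polynomial
growth, \emph{Groups Geom. Dyn.} 12 (2018), 93--105.

\bibitem{bb} S.~Barbieri and N.~Bitar, A general framework for quasi-isometries in
symbolic dynamics beyond groups, arXiv:2504.05194.

\bibitem{berger} R.~Berger, The undecidability of the domino problem,
\emph{Mem. Amer. Math. Soc.} 66 (1966).

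\bibitem{bh} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{cohen} D.~B.~Cohen, The large scale geometry of strongly aperiodic
subshifts of finite type, \emph{Adv. Math.} 308 (2017), 599--626.

\bibitem{cgs} D.~B.~Cohen and C.~Goodman-Strauss, Strongly aperiodic subshifts on
surface groups, \emph{Groups Geom. Dyn.} 11 (2017), 1041--1059.

\bibitem{cgr} D.~B.~Cohen, C.~Goodman-Strauss and Y.~Rieck, Strongly aperiodic
subshifts of finite type on hyperbolic groups, \emph{Ergodic Theory Dynam.
Systems} 42 (2022), 2740--2783.

\bibitem{gs} C.~Goodman-Strauss, A strongly aperiodic set of tiles in the
hyperbolic plane, \emph{Invent. Math.} 159 (2005), 119--132.

\bibitem{jeandel} E.~Jeandel, Translation-like actions and aperiodic subshifts on
groups, arXiv:1508.06419.

\bibitem{kari} J.~Kari, A small aperiodic set of Wang tiles, \emph{Discrete Math.}
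160 (1996), 259--264.

\bibitem{kari_H} J.~Kari, On the undecidability of the tiling problem, in
\emph{SOFSEM 2008}, Lecture Notes in Comput. Sci. 4910, Springer, 2008, 74--82.

\end{thebibliography}

\end{document}
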